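# A short proof of localization for weak random displacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghribi and Klopp proved Anderson and dynamical localization at the lower spectral edge for small random displacements in a periodic background. We give a short proof of their theorem. One consequence of the Poincaré inequality locates the edge and yields both the Lifshitz tail and a Wegner estimate. It replaces the reduction to a discrete model and the appeal to the Wegner estimate of Hislop and Klopp.

**Résumé.** Nous donnons une preuve courte du théorème de localisation de Ghribi et Klopp. Une même conséquence de l'inégalité de Poincaré détermine le bas du spectre et fournit les deux estimations requises par l'analyse multi-échelle.

## 0. Introduction

The subject of this note is the operator
$$
H_{\lambda,\omega}=-\Delta+p+\sum_{\gamma\in\mathbb Z^d}q(x-\gamma-\lambda\omega_\gamma)\tag{0.1}
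$$
on $L^2(\mathbb R^d)$, under the following standing assumptions.

- **(H.0.0)** $p$ is real and $\mathbb Z^d$-periodic. Its local regularity is left implicit in [GhK]; we make the usual assumption $p\in L^\nu_{\rm loc}$ with $\nu\ge2$, $\nu>d/2$.
- **(H.0.1)** $q\in C^2_c(\mathbb R^d)$ is real.
- **(H.0.2)** The vectors $\omega_\gamma\in\mathbb R^d$ are i.i.d. The support $K$ of their law is compact and is not a single point.
- **(H.0.3)** $\lambda>0$ is small.

Write $\Sigma_\lambda$ for the almost sure spectrum and $E_\lambda$ for its infimum. Here is a concrete case of the main result, Theorem 1.4.

**Theorem 0.1.** *Let $p$ be non constant and let $\omega_0$ be uniformly distributed in the unit ball. For generic $q$, there is $\lambda_0>0$ with the following property. For each $\lambda\in(0,\lambda_0]$, there is $E_{\lambda,1}>E_\lambda$ such that, almost surely, $[E_\lambda,E_{\lambda,1}]$ consists of dense pure point spectrum with exponentially decaying eigenfunctions. Strong dynamical localization holds in this interval.*

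"Generic" means that, for every $n\geq1$, these $q$ include an open dense subset of the real $C^2$ functions supported in $[-n,n]^d$. The threshold $\lambda_0$ depends on $q$, as it does in the original proof.

Theorems 0.1 and 1.4 are due to Ghribi and Klopp [GhK], the first under the additional condition that $\|q\|_\infty$ be small. They project on the first Floquet band of a periodic operator, control the coupling to the other bands, and compare the result with two discrete Anderson models. They then invoke the Lifshitz tails of those models, the Wegner estimate of [HK], and multiscale analysis.

We keep only the last of these steps. The others are replaced by one elementary inequality, Theorem 2.1: a potential of either sign may be replaced by its average in the periodic ground state, at the price of some kinetic energy and a quadratic error. We apply it three times:

- to the single site perturbations, to determine $E_\lambda$;
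- to large cubes, to obtain the Lifshitz tail;
- to the perturbations plus their radial derivatives, to obtain the Wegner estimate.

Several of the ideas have earlier sources. For the ground state representation, see Kirsch and Simon [KS]. Cutting it along cubes amounts to Mezincescu's bracketing [M], and on a single cube our inequality is a crude substitute for Temple's. Comparing a non monotonous model with a monotonous one, by giving up part of the kinetic energy, is an idea of Klopp and Nakamura [KN]; Shen [Sh] combined it with Mezincescu's boundary conditions. The use of a vector field in Wegner's argument [W] goes back to Klopp [Klo]. Positivity of the resulting derivative on low energy states is used in [KNNN], and in [KLNS], which proves localization for reflection symmetric displacement models.

The closest later work on weak disorder is that of Borisov, Täufer and Veselić [BTV]. They treat abstract perturbations with scalar parameters, and their Wegner estimate holds below the unperturbed spectrum. In [KN, Sh, KLNS, BTV], each perturbation is confined to its own cell, so these papers do not cover (0.1). The points specific to the present proof are the use of overlapping cubes, the use of one inequality for all three purposes, and the orientation of the vector field in section 2.5.

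## 1. The main results

Let $\Lambda_L=(-L/2,L/2)^d$. For $L\in2\mathbb N$, let $H_L$ be the Dirichlet restriction of $H_{\lambda,\omega}$ to $\Lambda_L$, and let $n_L(E)$ be the number of its eigenvalues in $(-\infty,E]$. The integrated density of states is (see [PF])
$$
N_\lambda(E)=\lim_{L\to\infty}L^{-d}\,\mathbb E\,n_L(E)=\sup_L L^{-d}\,\mathbb E\,n_L(E).
$$
Fix $R\ge1$ such that $|\xi|\le R$ on $K$. "For small $\lambda$" means for all $\lambda\in(0,\lambda_0]$, where $\lambda_0\in(0,1]$ depends only on $p$, $q$ and the law of $\omega_0$. Constants denoted by $C$ depend only on these data.

### 1.1. The assumptions

For $\xi\in\mathbb R^d$, let $H_\xi$ be the periodic operator (0.1) with $\omega_\gamma=\xi$ for all $\gamma$, and let $E(\lambda,\xi)=\inf\operatorname{spec}H_\xi$. This is the lowest eigenvalue of $H_\xi$ on the torus $\mathbb R^d/\mathbb Z^d$. It is simple, hence a $C^2$ function of $\lambda\xi$.

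- **(H.1)** There is $\alpha_0>0$ such that, for small $\lambda$, some $\zeta(\lambda)\in K$ satisfies
$$
\nabla_\xi E(\lambda,\zeta(\lambda))\cdot(\xi-\zeta(\lambda))\ge\alpha_0\lambda\,|\xi-\zeta(\lambda)|^2\quad\text{for all }\xi\in K .
$$

This is (H.1.2) of [GhK]. We do not need their (H.1.1), which asks that $\zeta(\lambda)$ be the unique minimizer of $E(\lambda,\cdot)$ on $K$.

Write $\omega_\gamma=r_\gamma\sigma_\gamma$ with $r_\gamma\ge0$ and $|\sigma_\gamma|=1$. We keep the label of [GhK] for the regularity assumption.

- **(H.3)** There is $M>0$ such that, for almost every value $\sigma$ of $\sigma_0$, the law of $r_0$ given $\sigma_0=\sigma$ has a density $h_\sigma$ which, extended by zero, has total variation at most $M$ on $\mathbb R$.

In [GhK], $h_\sigma$ is absolutely continuous with $\|h_\sigma'\|_\infty\le M'$ uniformly in $\sigma$. This implies our condition with $M=2RM'$. Our condition also allows jumps, which occur for the uniform law on the ball.

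### 1.2. The results

#### 1.2.1. The infimum of the spectrum

**Theorem 1.1.** *Assume (H.0) and (H.1). For small $\lambda$, one has $E_\lambda=E(\lambda,\zeta(\lambda))$, and $\Sigma_\lambda$ contains an interval $[E_\lambda,E_\lambda+\eta]$ with $\eta>0$. If $\omega\in K^{\mathbb Z^d}$ is periodic and not identically $\zeta(\lambda)$, then $\inf\operatorname{spec}H_{\lambda,\omega}>E_\lambda$.*

#### 1.2.2. The Lifshitz tails

**Theorem 1.2.** *Assume (H.0) and (H.1). For small $\lambda$, there is $c_\lambda>0$ such that, for all $L\in2\mathbb N$ and all integers $\ell\ge1$,*
$$
\mathbb E\,n_L(E_\lambda+c_\lambda\ell^{-2})\le L^d e^{-c_\lambda\ell^d}.\tag{1.1}
$$
*In particular,*
$$
\limsup_{E\downarrow E_\lambda}\frac{\log|\log N_\lambda(E)|}{\log(E-E_\lambda)}\le-\frac d2 .
$$
*The limit exists and equals $-d/2$ if, for each $\delta>0$, one has $\mathbb P(|\omega_0-\zeta(\lambda)|\le\varepsilon)\ge e^{-\varepsilon^{-\delta}}$ for all sufficiently small $\varepsilon$.*

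#### 1.2.3. The Wegner estimate

**Theorem 1.3.** *Assume (H.0), (H.1) and (H.3). There is $\kappa>0$ such that, for small $\lambda$ and all $E\le E_\lambda+\kappa\lambda$, $\varepsilon>0$ and $L\in2\mathbb N$,*
$$
\mathbb P\big(\operatorname{dist}(\operatorname{spec}H_L,E)\le\varepsilon\big)\le C\lambda^{-1}\varepsilon\,L^{2d}.\tag{1.2}
$$

The corresponding bound in [GhK] is Hölder in $\varepsilon$ and linear in the volume, so it also gives Hölder continuity of $N_\lambda$. We do not reprove that by-product, which plays no role in localization.

#### 1.2.4. Localization

**Theorem 1.4.** *Assume (H.0), (H.1) and (H.3). For small $\lambda$, there is $E_{\lambda,1}>E_\lambda$ such that $J=[E_\lambda,E_{\lambda,1}]\subset\Sigma_\lambda$ and, almost surely, the spectrum of $H_{\lambda,\omega}$ in $J$ is pure point with exponentially decaying eigenfunctions. Moreover, for every $n\ge0$ and every bounded Borel set $S$,*
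$$
\mathbb E\Big(\sup_{t\in\mathbb R}\big\|(1+|x|)^n e^{-itH_{\lambda,\omega}}\mathbf 1_J(H_{\lambda,\omega})\mathbf 1_S\big\|_{\rm HS}^2\Big)<\infty.\tag{1.3}
$$

### 1.3. The validity of the assumptions

Let $\varphi_q$ be the positive normalized ground state of $-\Delta+p+\sum_\gamma q(\cdot-\gamma)$ on the torus, and let $E_0$ be its eigenvalue. By the Feynman–Hellmann formula, uniformly for $\xi\in K$,
$$
\lim_{\lambda\to0}\lambda^{-1}\nabla_\xi E(\lambda,\xi)=v(q):=-\int_{\mathbb R^d}\nabla q\;\varphi_q^2\,dx .\tag{1.4}
$$

*Proof of Theorem 0.1 from Theorem 1.4.* Here $h_\sigma(r)=d\,r^{d-1}\mathbf 1_{[0,1]}(r)$, so (H.3) holds with $M=2d$.

Suppose $v(q)\ne0$. By (1.4), for small $\lambda$ we have $|\nabla_\xi E|\ge\lambda|v(q)|/2$ on the ball. A minimizer $\zeta$ of $E(\lambda,\cdot)$ therefore lies on the sphere, and $\nabla_\xi E=-|\nabla_\xi E|\,\zeta$ at that point. Since $-\zeta\cdot(\xi-\zeta)\ge|\xi-\zeta|^2/2$ for $|\xi|\le1$, (H.1) holds with $\alpha_0=|v(q)|/4$.

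It remains to see that $v(q)\neq0$ generically. As the ground state is simple, $q\mapsto v(q)$ is real analytic on the Banach space of real $C^2$ functions supported in $[-n,n]^d$. Its differential at $0$ is $q\mapsto-\int\nabla q\,\varphi_0^2$. This differential vanishes only if $\varphi_0$ is constant, which would make $p$ constant. So the zero set of $v$ is closed and has empty interior. ∎

**Remark 1.1.** The Wegner estimate of [GhK] requires their assumption (H.2), namely $E_\lambda\le E_0-\lambda/C$, which is stated there to follow from (H.0) and (H.1). It does hold in the setting of Theorem 0.1, but not in general. If $v(q)\ne0$ and $K=\{t\,v(q):1\le t\le2\}$, then (1.4) gives (H.1) with the unique minimizer $\zeta(\lambda)=v(q)$, while
$$
E_\lambda=E_0+\lambda|v(q)|^2+o(\lambda)>E_0 .
$$
Our proof does not use (H.2), so it covers such cases too.

## 2. The reduction to averaged potentials

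From now on, $\zeta=\zeta(\lambda)$, $E_*=E(\lambda,\zeta)$ and $T=H_\zeta-E_*$. Operator inequalities are inequalities between quadratic forms on the Sobolev space $\mathcal H^1(\mathbb R^d)$. They therefore pass to Dirichlet restrictions.

### 2.1. The ground state representation

Let $\varphi>0$ be the periodic solution of $T\varphi=0$, normalized by $\int_{[0,1)^d}\varphi^2=1$. The potential of $T$ differs from $p$ by a function bounded uniformly in $\lambda$. Harnack's inequality [Si, section C.1] thus gives
$$
C^{-1}\le\varphi\le C.\tag{2.1}
$$
By elliptic regularity, $\varphi\in W^{2,\nu}_{\rm loc}$, so multiplication by $\varphi$ is an isomorphism of $\mathcal H^1(\mathbb R^d)$. Integrating by parts and using $T\varphi=0$, we get
$$
\langle\varphi f,T\varphi f\rangle=\int|\nabla f|^2\varphi^2.\tag{2.2}
$$

Fix an integer $k\ge1$ such that $Q=[-k,k)^d$ contains the support of $q(\cdot-y)$ for all $|y|\le R$. For $u$ bounded and supported in $Q$, set $\langle u\rangle=\int u\varphi^2$. The functions $\chi_\gamma=|Q|^{-1}\mathbf 1_{\gamma+Q}$ satisfy $\sum_\gamma\chi_\gamma=1$.

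By the Feynman–Hellmann formula and (H.1), the vector
$$
v:=\lambda^{-1}\nabla_\xi E(\lambda,\zeta)=-\langle\nabla q(\cdot-\lambda\zeta)\rangle
$$
satisfies
$$
v\cdot(\xi-\zeta)\ge\alpha_0|\xi-\zeta|^2\quad\text{for }\xi\in K.\tag{2.3}
$$
For $\omega\in K^{\mathbb Z^d}$, write
$$
H_{\lambda,\omega}-E_*=T+\sum_\gamma w_\gamma(\cdot-\gamma),\qquad w_\gamma=q(\cdot-\lambda\omega_\gamma)-q(\cdot-\lambda\zeta).
$$
Taylor's formula gives
$$
\|w_\gamma\|_\infty\le C\lambda|\omega_\gamma-\zeta|,\qquad
\langle w_\gamma\rangle\ge\lambda\,v\cdot(\omega_\gamma-\zeta)-C\lambda^2|\omega_\gamma-\zeta|^2.\tag{2.4}
$$

### 2.2. The averaging inequality

**Theorem 2.1.** *There is $C_0>0$, independent of $\lambda$, with the following two properties.*

*(i) If $B$ is a cube of integer side $\ell$, $u\in L^\infty(B)$ is real and $f\in\mathcal H^1(B)$, then*
$$
\int_B\big(|\nabla f|^2+u|f|^2\big)\varphi^2\ \ge\ \Big(\ell^{-d}\int_Bu\varphi^2-C_0\ell^2\|u\|_\infty^2\Big)\int_B|f|^2\varphi^2 .
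$$

*(ii) If the functions $u_\gamma$ are real, uniformly bounded and supported in $Q$, then*
$$
T+\sum_\gamma u_\gamma(\cdot-\gamma)\ \ge\ \sum_\gamma\big(\langle u_\gamma\rangle-C_0\|u_\gamma\|_\infty^2\big)\chi_\gamma .
$$

The proof is given in section 3. We first derive the results of section 1.2.

### 2.3. The infimum of the spectrum

Apply Theorem 2.1(ii) with $u_\gamma=2w_\gamma$. By (2.3) and (2.4), for small $\lambda$,
$$
\langle u_\gamma\rangle-C_0\|u_\gamma\|_\infty^2\ge(2\alpha_0\lambda-C\lambda^2)|\omega_\gamma-\zeta|^2\ge\alpha_0\lambda|\omega_\gamma-\zeta|^2 .
$$
Set
$$
X_\gamma=\frac{|\omega_\gamma-\zeta|^2}{4R^2}\in[0,1],\qquad U=\sum_\gamma X_\gamma\mathbf 1_{\gamma+[0,1)^d},\qquad a=\frac{4R^2\alpha_0}{|Q|}.
$$
Since $[0,1)^d\subset Q$, we obtain, for every $\omega\in K^{\mathbb Z^d}$,
$$
2(H_{\lambda,\omega}-E_*)=T+\Big(T+\sum_\gamma u_\gamma(\cdot-\gamma)\Big)\ \ge\ T+a\lambda U.\tag{2.5}
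$$
In particular, $E_\lambda\ge E_*$.

Conversely, as $\zeta\in K$, there are almost surely arbitrarily large cubes on which all the $\omega_\gamma$ are arbitrarily close to $\zeta$. Translating compactly supported approximate eigenfunctions of $H_\zeta$ into these cubes shows that $\operatorname{spec}H_\zeta\subset\Sigma_\lambda$. Hence $E_\lambda=E_*$, and $\Sigma_\lambda$ contains the first band of $H_\zeta$, an interval of positive length [KS].

Next, tile $\mathbb R^d$ by the blocks $B=\ell j+[0,\ell)^d$, $j\in\mathbb Z^d$, where $\ell\ge1$ is an integer. By (2.2) and (2.5),
$$
2\langle\varphi f,(H_{\lambda,\omega}-E_\lambda)\varphi f\rangle\ge\sum_B\mathcal E_B[f],\qquad
\mathcal E_B[f]:=\int_B\big(|\nabla f|^2+a\lambda U|f|^2\big)\varphi^2.\tag{2.6}
$$
Let $X_B$ be the mean of the $\ell^d$ variables $X_\gamma$ with $\gamma\in B$. For $0<t\le a\lambda$, apply Theorem 2.1(i) to $u=t\ell^{-2}U\le a\lambda U$. This gives
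$$
\mathcal E_B[f]\ge t\ell^{-2}(X_B-C_0t)\int_B|f|^2\varphi^2.\tag{2.7}
$$
If $\omega$ is $\ell\mathbb Z^d$-periodic and not identically $\zeta$, all the $X_B$ equal the same positive number. Taking $t$ small, we get $\inf\operatorname{spec}H_{\lambda,\omega}>E_\lambda$. Theorem 1.1 is proved. ∎

### 2.4. The Lifshitz tails

By (H.0.2), $\mu:=\mathbb EX_0>0$. Call a block *bad* if $X_B<\mu/2$. By Hoeffding's inequality, this has probability at most $e^{-\mu^2\ell^d/2}$.

There is $c_\lambda\in(0,\mu^2/2]$, independent of $\ell$, such that
$$
\mathcal E_B[f]\ge4c_\lambda\ell^{-2}\int_B|f|^2\varphi^2
$$
in each of the following two cases:

- $B$ is not bad. Use (2.7) with $t=\min(a\lambda,\mu/(4C_0))$.
- $\int_Bf=0$. Use the Poincaré inequality, (2.1) and $U\geq0$.

By (2.6), we thus have $H_L\ge E_\lambda+2c_\lambda\ell^{-2}$ on the space of those $\varphi f\in\mathcal H^1_0(\Lambda_L)$ for which $\int_Bf=0$ on every bad block. By the min-max principle, $n_L(E_\lambda+c_\lambda\ell^{-2})$ is at most the number of bad blocks meeting $\Lambda_L$. At most $L^d$ blocks meet $\Lambda_L$, and (1.1) follows. Letting $L\to\infty$ gives the bound on the upper limit.

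The matching lower bound on $N_\lambda$ is not needed for localization. The operator $H_L$ depends only on the sites in
$$
\Gamma_L=\{\gamma:(\gamma+Q)\cap\Lambda_L\ne\emptyset\},\qquad\#\Gamma_L\le CL^d .
$$
Suppose $|\omega_\gamma-\zeta|\le L^{-2}$ for all $\gamma\in\Gamma_L$. By (2.2) and (2.4), the test function $\varphi\prod_j\cos(\pi x_j/L)$ shows that $n_L(E_\lambda+CL^{-2})\ge1$. Under the additional assumption of Theorem 1.2, we deduce that, for each $\delta>0$ and all large $L$,
$$
N_\lambda(E_\lambda+CL^{-2})\ge L^{-d}e^{-CL^{d+2\delta}}.
$$
Theorem 1.2 is proved. ∎

### 2.5. The Wegner estimate

We condition on all the directions $\sigma_\gamma$. The radii $r_\gamma$ are then independent, with densities $h_{\sigma_\gamma}$. Choose signs $s_\gamma=\pm1$, depending only on $\sigma_\gamma$, such that $s_\gamma\,v\cdot\sigma_\gamma=|v\cdot\sigma_\gamma|$. Consider the vector field
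$$
A=\sum_\gamma s_\gamma\frac{\partial}{\partial r_\gamma}.
$$
The derivative of $H_{\lambda,\omega}$ along $A$ is the potential
$$
W'=\sum_\gamma w'_\gamma(\cdot-\gamma),\qquad w'_\gamma=-\lambda s_\gamma\,\sigma_\gamma\cdot\nabla q(\cdot-\lambda\omega_\gamma).
$$

**Lemma 2.1.** *Let $\kappa=\alpha_0/(45M^2R)$. For small $\lambda$, almost surely,*
$$
H_{\lambda,\omega}-E_\lambda+W'\ge4\kappa\lambda .
$$

*Proof.* By (H.3), $h_{\sigma_\gamma}\le M$. So $K$ meets the ray $\mathbb R_+\sigma_\gamma$ in a set of length at least $1/M$. This set must contain a point $\xi$ with $|\xi-\zeta|\ge1/(3M)$. The vector $\xi-\omega_\gamma$ is a multiple of $\sigma_\gamma$ and has length at most $R$. Hence, by (2.3),
$$
\frac{\alpha_0}{9M^2}\le v\cdot(\xi-\zeta)\le v\cdot(\omega_\gamma-\zeta)+R\,|v\cdot\sigma_\gamma| .
$$
Since $v\cdot(\omega_\gamma-\zeta)\ge0$ and $R\ge1$, this implies
$$
v\cdot(\omega_\gamma-\zeta)+|v\cdot\sigma_\gamma|\ge5\kappa.\tag{2.8}
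$$

As $q\in C^2_c$, we have $\|w_\gamma'\|_\infty\le C\lambda$ and $\langle w'_\gamma\rangle\ge\lambda|v\cdot\sigma_\gamma|-C\lambda^2$. Let $u_\gamma=w_\gamma+w'_\gamma$. By (2.4) and (2.8), for small $\lambda$,
$$
\langle u_\gamma\rangle-C_0\|u_\gamma\|_\infty^2\ge5\kappa\lambda-C\lambda^2\ge4\kappa\lambda .
$$
The lemma now follows from Theorem 2.1(ii) and $\sum_\gamma\chi_\gamma=1$. ∎

*Proof of Theorem 1.3.* We may assume $\varepsilon\le\kappa\lambda$, since otherwise (1.2) holds with $C=1/\kappa$. Choose a smooth non increasing function $\rho$ such that

- $\rho=1$ on $(-\infty,E-2\varepsilon]$ and $\rho=0$ on $[E+2\varepsilon,\infty)$;
- $-\rho'\ge1/(4\varepsilon)$ on $[E-\varepsilon,E+\varepsilon]$.

Then $G=\operatorname{tr}\rho(H_L)$ is a $C^1$ function of $(r_\gamma)_{\gamma\in\Gamma_L}$, and $0\le G\le CL^d$ by Weyl's bound.

Let $\psi_j$ be an orthonormal basis of eigenfunctions of $H_L$, with eigenvalues $e_j$. If $\rho'(e_j)\ne0$, then $e_j\le E_\lambda+3\kappa\lambda$, and Lemma 2.1 gives $\langle\psi_j,W'\psi_j\rangle\ge\kappa\lambda$. Therefore
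$$
-AG=-\sum_j\rho'(e_j)\langle\psi_j,W'\psi_j\rangle\ \ge\ \frac{\kappa\lambda}{4\varepsilon}\,\#\{j:|e_j-E|\le\varepsilon\}.\tag{2.9}
$$
On the other hand, for each $\gamma\in\Gamma_L$, an integration by parts and (H.3) give
$$
\Big|\int\frac{\partial G}{\partial r_\gamma}\,h_{\sigma_\gamma}(r_\gamma)\,dr_\gamma\Big|=\Big|\int G\,dh_{\sigma_\gamma}\Big|\le CML^d .
$$
Summing over $\Gamma_L$, we see that the conditional expectation of $-AG$ is at most $CL^{2d}$, uniformly in the directions. Averaging (2.9) over the radii and then over the directions yields (1.2). ∎

**Remark 2.1.** Theorems 1.3 and 1.4 also hold if, instead of (H.3), $\omega_0$ has a density of bounded variation on $\mathbb R^d$. Take $A=\sum_\gamma|v|^{-1}v\cdot\nabla_{\omega_\gamma}$ and integrate by parts in $\mathbb R^d$. The bound $|v|\ge\alpha_0\operatorname{diam}(K)/2$, which follows from (2.3), replaces (2.8).

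### 2.6. Localization

As in [GhK], we conclude by the multiscale analysis of Germinet and Klein. The statement below is [GK1, Theorem 3.4] together with its consequences in section 3 of that paper; see also [Kle, sections 4–6]. Its structural hypotheses are verified for Schrödinger operators in [GK2, Theorem A.1].

**Multiscale criterion.** *Consider $-\Delta+p+V_\omega$, with $p$ as in (H.0.0). Let $V_\omega$ be a uniformly bounded $\mathbb Z^d$-ergodic potential whose restrictions to sets more than a fixed distance apart are independent. Suppose that, for some $b\ge1$, $C_W>0$ and some open interval $I$, the Dirichlet restrictions satisfy*
$$
\mathbb P\big(\operatorname{dist}(\operatorname{spec}H_L,E')\le\varepsilon\big)\le C_W\,\varepsilon L^{bd}\qquad(E'\in I,\ \varepsilon>0,\ L\in2\mathbb N).
$$
*Let $E\in I$ belong to the almost sure spectrum and let $\theta>bd$. Suppose that, for arbitrarily large $L\in6\mathbb N$, with probability greater than $1-841^{-d}$, one has $E\notin\operatorname{spec}H_L$ and*
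$$
\big\|\mathbf 1_{\Lambda_{L-1}\setminus\Lambda_{L-3}}(H_L-E)^{-1}\mathbf 1_{\Lambda_{L/3}}\big\|\le L^{-\theta}.\tag{2.10}
$$
*Then, in some open interval around $E$, the spectrum is almost surely pure point with exponentially decaying eigenfunctions, and (1.3) holds for every compact subinterval $J$.*

The decay is obtained for local $L^2$ norms. It holds pointwise by the subsolution estimate [Si, section C.1].

*Proof of Theorem 1.4.* By (H.0), the operator (0.1) has the required form. Theorem 1.3 gives the first hypothesis near $E_\lambda$, with $b=2$. We check (2.10) at $E=E_\lambda$ by the argument of Combes and Thomas [CT].

Take $\ell=\lceil\sqrt L\,\rceil$ and define $m>0$ by $2m^2=c_\lambda\ell^{-2}$. By (1.1), the event $H_L\ge E_\lambda+2m^2$ has probability at least $1-L^de^{-c_\lambda\ell^d}$, which tends to $1$ as $L\to\infty$.

Let $g(x)=e^{m|x|_\infty}$, so that $|\nabla g|=mg$ almost everywhere. On the above event, every $\psi$ in the domain of $H_L$ satisfies
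$$
\operatorname{Re}\langle g\psi,g(H_L-E_\lambda)\psi\rangle=\langle g\psi,(H_L-E_\lambda)g\psi\rangle-m^2\|g\psi\|^2\ge m^2\|g\psi\|^2 ,
$$
where the middle expression is understood as a quadratic form. Hence $\|g(H_L-E_\lambda)^{-1}g^{-1}\|\le m^{-2}$, and the left side of (2.10) is at most
$$
m^{-2}e^{-m(L/3-3/2)}.
$$
For fixed $\lambda$, $m$ is of order $L^{-1/2}$, so this bound decays faster than any power of $L$. The criterion therefore applies. Finally, by Theorem 1.1, we may choose $E_{\lambda,1}>E_\lambda$ so that $[E_\lambda,E_{\lambda,1}]$ lies both in $\Sigma_\lambda$ and in the interval given by the criterion. ∎

## 3. Proof of Theorem 2.1

(i) Let $\bar u=\ell^{-d}\int_Bu\varphi^2$. By periodicity, $\int_B\varphi^2=\ell^d$. Hence $|\bar u|\le\|u\|_\infty$ and $\int_B(u-\bar u)\varphi^2=0$.

The function $F=|f|^2$ belongs to $W^{1,1}(B)$, with $|\nabla F|\le2|f||\nabla f|$. Let $F_B$ be its mean over $B$. The $L^1$ Poincaré inequality reads $\int_B|F-F_B|\le C\ell\int_B|\nabla F|$. Together with (2.1), it gives
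$$
\begin{aligned}
\Big|\int_B(u-\bar u)|f|^2\varphi^2\Big|&=\Big|\int_B(u-\bar u)(F-F_B)\varphi^2\Big|\\
&\le C\ell\|u\|_\infty\int_B|f||\nabla f|\,\varphi^2\\
&\le\int_B|\nabla f|^2\varphi^2+\frac{C^2}4\ell^2\|u\|_\infty^2\int_B|f|^2\varphi^2 .
\end{aligned}
$$
This proves (i).

(ii) Let $f\in\mathcal H^1(\mathbb R^d)$. Apply (i) with $B=\gamma+Q$ and $u=|Q|\,u_\gamma(\cdot-\gamma)$, for which $\bar u=\langle u_\gamma\rangle$, and divide by $|Q|$. After increasing $C_0$ by a factor depending only on $Q$, we get
$$
\int\big(\chi_\gamma|\nabla f|^2+u_\gamma(\cdot-\gamma)|f|^2\big)\varphi^2\ge\big(\langle u_\gamma\rangle-C_0\|u_\gamma\|_\infty^2\big)\int\chi_\gamma|f|^2\varphi^2 .
$$
Sum over $\gamma$, and use $\sum_\gamma\chi_\gamma=1$ and (2.2). ∎
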